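\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Eh}{\widehat{\bf E}}
\newcommand{\Ph}{\widehat{\bf P}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Ac}{{\cal A}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Dc}{{\cal D}}
\newcommand{\Ec}{{\cal E}}
\newcommand{\Fc}{{\cal F}}
\newcommand{\Mc}{{\cal M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Signed and Complex Fixed Points\\[.5ex]
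of the Continuous Smoothing Transformation}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

\begin{small}
The continuous smoothing transformation contracts space by a fixed factor and multiplies by an independent stationary random weight. Its fixed-point equation is the $\star$-equation of multiplicative chaos. For smooth complex weights of finite range, not necessarily lognormal, we find all fixed points among stationary random Schwartz distributions of finite range. Nothing is assumed about the sign, moments, or regularity of a fixed point. Each one is a semistable L\'evy noise whose intensity is a subcritical or critical chaos measure, plus a multiple of the complex chaos, and we determine exactly when each term occurs. For positive weights of index~$1$, the real fixed points are Cauchy noises with arbitrary center and scale and with the chaos as intensity.

\smallskip\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 60G20; secondary 60E10, 60G18, 60G52, 60G57.

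\smallskip\noindent
{\em Key words and phrases.\/} Smoothing transformation, fixed point, $\star$-equation, complex multiplicative chaos, characteristic functional, integral equation.

\smallskip\noindent
\end{small}

\section{Introduction, motivation, and summary}

Fix $d\ge1$ and $b>1$. Let $\Dc$ be the space of smooth, compactly supported, complex functions on $\RR^d$. A {\em generalized field\/} is a random element of the dual space $\Dc'$. A field has {\em finite range\/} if, for some $R<\infty$, its restrictions to any two open sets more than $R$ apart are independent. Write $\Mc$ for the set of laws of stationary generalized fields of finite range. We study the map $T:\Mc\to\Mc$ that sends the law of $X$ to the law of
$$
W\cdot DX,\qquad\mbox{where }\pair{DX}{\varphi}:=\pair{X}{\varphi(\cdot/b)}
$$
and the weight $W$ is independent of $X$. Throughout, $W=e^\omega$, where $\omega$ is a stationary complex field of finite range with smooth paths. We assume that $W(0)$ is not almost surely constant and that
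\begin{equation}\label{hyp}
\EE\exp\big(p\|\omega\|_{C^k([0,1]^d)}\big)<\infty\qquad\mbox{for all $p$ and $k$.}
\end{equation}
Gaussian fields with smooth, compactly supported covariance satisfy \eqref{hyp}, as do Poisson superpositions of a smooth bump. On characteristic functionals $\Phi(\varphi):=\EE\exp(i\re\pair X\varphi)$ the transformation acts by
$$
(T\Phi)(\varphi)=\EE\,\Phi\big((W\varphi)(\cdot/b)\big),\qquad\varphi\in\Dc .
$$

Fixed points can be built from independent copies $W_j=e^{\omega_j}$, $j\ge0$, of $W$. Put
$$
\Pi_n(x):=\prod_{j<n}W_j(b^jx),\qquad m(p):=b^d\,\EE|W(0)|^p .
$$
The {\em index\/} $\alpha$ is the least positive root of $m(\alpha)=1$, if there is one. Since $m$ is convex and $m(0)>1$, either $m'(\alpha)<0$ (the {\em subcritical\/} case) or $m'(\alpha)=0$ (the {\em critical\/} case). Let $\ell(t):=1$ in the first case and $\ell(t):=1+\ln^+(1/t)$ in the second. Almost surely the measures
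\begin{equation}\label{mudef}
\mu_n(dx):=b^{dn}\,|\Pi_n(x)|^\alpha\,\ell(|\Pi_n(x)|)\,dx
\end{equation}
converge vaguely to a nontrivial random measure $\mu$, the {\em chaos measure}. If
\begin{equation}\label{free}
1<\alpha<2\qquad\mbox{and}\qquad b^d\,\EE W(0)=1,
\end{equation}
then $Z_n(\varphi):=b^{dn}\int\varphi\,\Pi_n$ also converges. Its limit $Z(\varphi)$ is the {\em complex chaos}. Both facts are verified in Section~\ref{cascade}.

Let $G$ be the closed subgroup of $\CC\setminus\{0\}$ generated by the support of $W(0)$. Call $\Psi:\CC\to\CC$ a {\em L\'evy exponent\/} if $e^{t\Psi(s)}=\EE\exp(i\re(sL_t))$ for some complex L\'evy process $(L_t)$. Let $\Ec$ be the set of L\'evy exponents such that
$$
\Psi(ws)=|w|^\alpha\,\Psi(s),\qquad w\in G,\ s\in\CC .
$$
For $\alpha\le2$ this set contains $-\sigma|s|^\alpha$, $\sigma\ge0$, and it contains nothing else when $G=\CC\setminus\{0\}$. When $G=(0,\infty)$ it consists of the strictly $\alpha$-stable exponents.

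If $\alpha$ exists and is at most $2$, let $\Cc$ be the class of laws given by
\begin{equation}\label{formula}
\Phi(\varphi)=\EE\exp\Big(i\re\big(\kappa Z(\varphi)\big)+\int\Psi(\varphi(x))\,\mu(dx)\Big).
\end{equation}
Here $\Psi\in\Ec$, while $\kappa\in\CC$ is arbitrary if \eqref{free} holds. If \eqref{free} fails, then $\kappa=0$ and the first term is absent. In words, given the weights, $X-\kappa Z$ is a L\'evy noise with intensity $\mu$. If $m>1$ on $[0,2]$, let $\Cc$ contain only the law of the zero field. Our main result says that $\Cc$ exhausts the set $\Fc\subseteq\Mc$ of fixed points of $T$.

\begin{theorem}\label{T:main}
We have $\Fc=\Cc$. Thus $T$ has a nonzero fixed point if and only if $m(p)\le1$ for some $p\in(0,2]$. In that case \eqref{formula} is a bijection between the admissible pairs $(\kappa,\Psi)$ and the fixed points.
\end{theorem}

\begin{corollary}\label{C:cauchy}
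Suppose that $W>0$, $m(1)=1$, and $m'(1)\le0$. Then the real fixed points of $T$ are precisely the laws given, for real $\varphi$, by
$$
\Phi(\varphi)=\EE\exp\int\big(ia\varphi-\sigma|\varphi|\big)\,d\mu,\qquad a\in\RR,\ \sigma\ge0 .
$$
\end{corollary}

\begin{example}
Let $Y$ be a real, centered, stationary Gaussian field with smooth, compactly supported covariance and with variance $\ln b$. For $\gamma=\gamma_1+i\gamma_2\ne0$, the weight $W=b^{-d-\gamma^2/2}e^{\gamma Y}$ has $b^d\EE W(0)=1$ and
$$
\log_bm(p)=d-\big(d+\tfrac12(\gamma_1^2-\gamma_2^2)\big)p+\tfrac12\gamma_1^2p^2 .
$$
Hence nonzero fixed points exist exactly when
$$
|\gamma|^2\le d,\qquad\mbox{or}\qquad\gamma_1^2\ge d/2\ \mbox{ and }\ |\gamma_2|\le\big||\gamma_1|-\sqrt{2d}\big| .
$$
For nonreal $\gamma$, the parameter $\kappa$ is present exactly when $|\gamma|^2<d$, or when $\gamma_1^2>d/2$ and $|\gamma_1|+|\gamma_2|\le\sqrt{2d}$. This is the eye-shaped region familiar from complex Gaussian chaos~\cite{LRV}, with its straight edges included. On the circular edges, triple points included, $\alpha=2$ and every fixed point is a white noise with intensity $\mu$.
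\end{example}

Randomness of the weight is essential. For the constant weight $b^{1-d/2}$, a first derivative of white noise is a fixed point, although $m>1$ on $[0,2]$. Some independence hypothesis is needed as well, since multiplying a solution by an independent random constant gives another solution.

There are two lines of earlier work behind Theorem~\ref{T:main}. The first concerns the equation $X\stackrel{d}{=}A_0+\sum_{i\ge1}A_iX_i$ for a single random variable. Nonnegative solutions were classified by Durrett and Liggett~\cite{DL} and, more generally, by Alsmeyer, Biggins, and Meiners~\cite{ABM}, in both cases with $A_0=0$. Fill and Janson~\cite{FJ} proposed finding all solutions on the whole line without moment conditions. They did so for {\tt Quicksort}, where the solutions are the convolutions of one law with the Cauchy laws. Their program was carried out for nonnegative, real, and complex coefficients, under further hypotheses, in \cite{AM}, \cite{IM}, and \cite{MM} respectively. Formula \eqref{formula} is the spatial counterpart of the representation of Meiners and Mentemeier~\cite{MM}, and Corollary~\ref{C:cauchy} is the counterpart of the theorem of~\cite{FJ}.

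The second line concerns multiplicative chaos~\cite{Kahane}. Allez, Rhodes, and Vargas~\cite{ARV} introduced the $\star$-equation, which imposes an identity $X\stackrel{d}{=}W\cdot DX$ for every ratio $b$. They solved it for lognormal weights, and Rhodes, Sohier, and Vargas~\cite{RSV} did so for log-infinitely divisible weights. Both papers treat nonnegative measures with a moment of order $1+\delta$. Atomic and critical solutions were constructed in \cite{BJRV} and \cite{DRSV}, and lists of all nonnegative solutions were conjectured in \cite[Section~4.1]{DRSV} and \cite{RSV}. For our weights, those lists correspond to \eqref{formula} with $W>0$ and $(L_t)$ a subordinator. Complex chaos, however, solves the $\star$-equation as a Schwartz distribution~\cite{LRV}, and we know of no earlier classification that goes beyond nonnegative measures.

Three difficulties arise in this setting. Monotonicity and Laplace functionals are unavailable. Neighboring cells are dependent, and their contributions might cancel. And a solution might a priori be arbitrarily rough.

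Our plan follows the scheme of~\cite{FJ}: get a crude bound on $r:=\Phi-1$ near $0$, sharpen it through a linear integral equation, and then iterate the transformation. Section~\ref{cascade} collects estimates for the products $\Pi_n$. In Section~\ref{crude} we show that the fluctuations of the weights rule out cancellation, and we deduce that a fixed point has all moments of order below $\alpha$. In Section~\ref{inteq} we prove that, after centering,
$$
r(\varphi)=\int F(\varphi(x))\,dx+O(\|\varphi\|^{\alpha+\eta})
$$
for a function $F$ of one complex variable, and we derive the integral equation. These two sections contain the main new arguments. Section~\ref{asy} solves the equation, and Section~\ref{main} completes the proof.

\section{Products of the weights}\label{cascade}

The tools of this section are standard for branching random walks and chaos. The truncated martingales come from \cite{BK,DRSV}, and Proposition~\ref{P:cascade}(d) has counterparts in \cite{BJM,KM,LRV}. We include proofs to cover our weights. Nonconstancy of $W(0)$ is not used in this section.

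Balls $B(x,\rho)$ refer to the maximum norm, and $Q:=[0,1]^d$. Fix an integer $k\ge1$. Write $\|\psi\|$ for the $C^k$ norm of $\psi$, write $|\psi|_u$ for its $C^k$ norm on $B(u,1)$, and set
$$
\sigma_p(\psi):=\sum_{j\in\ZZ^d}|\psi|_j^p .
$$
Translating $\psi$, or enlarging the radius by a fixed amount, changes $\sigma_p(\psi)$ by at most a constant factor. In estimates, $\varphi$ denotes a test function supported in a fixed compact set. Constants $C,c>0$ may depend on that set and on other fixed parameters, but never on $n$.

Put $P_n:=\Pi_n(b^{-n}\cdot)$ and $\varphi_n:=\varphi(b^{-n}\cdot)P_n$. Then $\varphi_{n+1}=(W_n\varphi_n)(\cdot/b)$ and $Z_n(\varphi)=\int\varphi_n$, and every fixed point satisfies
\begin{equation}\label{iter}
\Phi(\varphi)=\EE\,\Phi(\varphi_n),\qquad n\ge0 .
\end{equation}

Let $V_n(x):=-\ln|\Pi_n(x)|$, let $\Omega_j(x)$ be the $C^k$ norm of $\omega_j$ on $B(b^jx,2)$, and let $\Theta_n(x):=C_0\sum_{j<n}b^{j-n}\Omega_j(x)$. If $C_0$ is large enough, the chain rule gives
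\begin{equation}\label{dist}
|P_n^{\pm1}|_u\le\exp\big(\mp V_n(x)+\Theta_n(x)\big)\qquad\mbox{whenever }|u-b^nx|\le1 .
\end{equation}
By convexity, for each $q>0$,
\begin{equation}\label{jensen}
e^{q\Theta_n}\le C\sum_{j<n}b^{j-n}e^{C\Omega_j},\qquad n\ge1 .
\end{equation}
With \eqref{hyp}, this yields for each real $p$ that
\begin{equation}\label{mean}
b^{dn}\,\EE\,e^{-pV_n(x)+q\Theta_n(x)}\le C\,m(p)^n .
\end{equation}
Put $w_n:=e^{-V_n+\Theta_n}$, and let $K$ be a compact cube containing the $2$-neighborhood of the supports of our test functions. For increasing $h$ with $h(0)=0$, \eqref{dist} implies
\begin{equation}\label{sumint}
\sum_jh(|\varphi_n|_j)\le b^{dn}\int_Kh\big(C\|\varphi\|w_n(x)\big)\,dx .
\end{equation}

\subsection{The associated random walk}\label{walk}

Suppose that $\alpha$ exists. Under $\Ph$, let the $\omega_j$ be independent, each with its law reweighted by $b^d|W(0)|^\alpha$. Then $V_n:=V_n(0)$ is a random walk whose steps have all exponential moments, have mean $-m'(\alpha)\ge0$, and are not identically zero.

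Under $\Ph$, let $\nu$ be the law of $W_0(0)$. Let $\nu_+$ be the law of $\Pi_n(0)$ at the first $n\ge1$ with $V_n\ge0$, and let $\nu_-$ be its possibly defective law at the first $n$ with $V_n<0$. These are measures on $G$. Set $U_\pm:=\sum_{i\ge0}\nu_\pm^{*i}$, write $y(w):=-\ln|w|$, and let $U(v):=U_-\{y\ge-v\}$. We use the following classical facts \cite[Chapters XI--XII]{Feller}.
\begin{itemize}
\item The measure $\nu_+$ has mass $1$. The coordinate $y$ has positive mean under $\nu_+$ and all exponential moments under $\nu_\pm$.
\item The masses $U_\pm\{v\le y\le v+1\}$ are bounded in $v$.
\item The measure $U_-$ is finite in the subcritical case. In both cases $U(0)=1$ and $U(v)/\ell(e^{-v})\to c_U\in(0,\infty)$ as $v\to\infty$.
\end{itemize}

For $a\ge0$ let $A_n^a(x):=\{V_j(x)\ge-a\mbox{ for all }j\le n\}$, and let $A_n^a:=A_n^a(0)$. Time reversal gives $U_+=\sum_n\Ph(\Pi_n(0)\in\cdot\,;A^0_n)$, so that $U_++\nu_-=\delta_1+U_+*\nu$. Convolving with $\delta_1-\nu_+$ gives the Wiener--Hopf factorization on $G$:
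\begin{equation}\label{WH}
\delta_1-\nu=(\delta_1-\nu_+)*(\delta_1-\nu_-).
\end{equation}
Applied to $U$, which vanishes on $(-\infty,0)$, this shows that
\begin{equation}\label{harm}
U(v)=\Eh\,U(v+V_1),\qquad v\ge0 .
\end{equation}
Splitting a path where it first attains its minimum, we get for $\delta>0$, uniformly in $a\ge0$,
\begin{equation}\label{green}
\sum_{n\ge0}\Eh\big[e^{-\delta V_n};A_n^a\big]=\int_{y\ge-a}e^{-\delta y}\,dU_-\int e^{-\delta y}\,dU_+\le Ce^{\delta a}.
\end{equation}

\subsection{Convergence and counting}

\begin{proposition}\label{P:cascade}
Suppose that $\alpha$ exists.
\begin{enumerate}
\item[\rm(a)] For each $p>\alpha$ there is a random variable $S$ with $\PP(S>t)=O(t^{-\alpha})$ such that $\sum_n\sigma_p(\varphi_n)\le(S\|\varphi\|)^p$. In particular, $\Pi_n\to0$ locally uniformly, almost surely.
\item[\rm(b)] Almost surely $\mu_n$ converges vaguely to a Radon measure $\mu$. Moreover, $\PP(\mu_n(Q)\ge c)\ge c$ for all $n$, and hence $\PP(\mu(Q)>0)>0$.
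\item[\rm(c)] For each $\varphi$, the sequence $\sum_j|\varphi_n|_j^\alpha\,\ell(|\varphi_n|_j)$ is tight.
\item[\rm(d)] Under \eqref{free}, $Z_n(\varphi)$ converges almost surely and in $L^1$. Its limit satisfies $\EE Z(\varphi)=\int\varphi$ and $\EE|Z(\varphi)|\le C\|\varphi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $\ell^p$ norms decrease in $p$, we may assume that $p=\alpha+\delta$ with $m(p)<b$. Let $S_n:=b^{dn}\int_Kw_n^p$, and let $\tau_a$ be the first $n$ with $\min_KV_n<-a$. By stationarity and \eqref{jensen}, for $n\ge1$,
$$
\EE[S_n;\,n\le\tau_a]\le C\,\Eh\big[e^{-\delta V_n+p\Theta_n(0)};A^a_{n-1}\big]
\le C\sum_{j<n}\Big(\frac{m(p)}b\Big)^{n-j}\Eh\big[e^{-\delta V_j};A_j^a\big].
$$
So \eqref{green} gives $\EE\sum_{n\le\tau_a}S_n\le Ce^{\delta a}$. By \eqref{dist} we have $\max_K|\Pi_n|^p\le S_n$, so $\sum_{n\le\tau_a}S_n>e^{pa}$ when $\tau_a<\infty$. Markov's inequality now gives
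\begin{equation}\label{tau}
\PP(\tau_a<\infty)+\PP\Big(\sum_nS_n>e^{pa}\Big)\le Ce^{-\alpha a},
\end{equation}
and (a) follows from \eqref{sumint}.

(b) By \eqref{harm}, the measures
$$
\mu_n^a(dx):=b^{dn}|\Pi_n(x)|^\alpha\,U(a+V_n(x))\,{\bf1}_{A_n^a(x)}\,dx
$$
form a nonnegative martingale, so they converge vaguely almost surely. On $\{\tau_a=\infty\}$ the density $d\mu_n^a/d\mu_n$ tends to $c_U$ uniformly on $K$, by (a). Together with \eqref{tau}, this proves that $\mu_n$ converges.

Next, cut $Q$ into pieces $q$ along a grid of mesh $b^{-n}$. Given $\omega_0,\dots,\omega_{n-1}$, each variable $\mu^0_{n+1}(q)$ is independent of all but boundedly many of the others. Using the Cauchy--Schwarz inequality on each piece, we get
$$
\EE\big(\mu^0_{n+1}(Q)-\mu^0_n(Q)\big)^2\le C\sum_q\EE\,\mu_{n+1}^0(q)^2\le C\,\Eh\big[e^{-\alpha V_{n+1}}U(V_{n+1})^2;A^0_{n+1}\big].
$$
This is summable by \eqref{green}. Thus $\mu_n^0(Q)$ has mean $1$ and is bounded in $L^2$. As $\mu_n^0\le C\mu_n$, the Paley--Zygmund inequality completes the proof of (b).

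(c) The function $t^\alpha\ell(t)$ is comparable to an increasing one. By \eqref{sumint} and \eqref{jensen}, the expectation of our sum on $\{\tau_a=\infty\}$ is at most
$$
C\sum_{j<n}b^{j-n}\,\Eh\big[e^{C\Omega_j(0)}U(a+V_n);A_n^a\big],\qquad n\ge1 .
$$
By \eqref{harm} we may replace $n$ by $j+1$ inside the $j$th expectation. Since $U(v+h)\le C(1+|h|)U(v)$ for $v\ge0$, that expectation is at most $C\,\Eh[U(a+V_j);A_j^a]=CU(a)$. Now use \eqref{tau}.

(d) The differences $Z_{n+1}(\varphi)-Z_n(\varphi)=\int\varphi_n(b^dW_n-1)$ are martingale increments. Since $W$ has finite range, their conditional variances are at most $C\sigma_2(\varphi_n)$. By (a) with $p=2$, the conditional square function is at most $CS\|\varphi\|$. For $q\le2$, the $L^q$ norm of the maximum of a martingale started at $0$ is at most a constant times that of its conditional square function~\cite{BG}. Take $1<q<\alpha$.
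\end{proof}

The next lemma does not assume that $\alpha$ exists. Write $\Lambda:=\ln m$.

\begin{lemma}\label{L:count}
Let $p\ge0$ satisfy $\Lambda(p)>p\Lambda'(p)$, and let $\epsilon>0$. For all large $n$, with probability at least $c$, there are at least $c\,e^{n(\Lambda(p)-p\Lambda'(p)-p\epsilon)}$ points $j\in\ZZ^d$ within distance $1$ of $b^nQ$ such that
$$
|1/P_n|_j\le e^{-n(\Lambda'(p)-\epsilon)} .
$$
\end{lemma}

\begin{proof}
The weight $|W|^p/m(p)$ is subcritical with index $1$. Its measures \eqref{mudef} are $\tilde\mu_n(dx)=b^{dn}m(p)^{-n}|\Pi_n(x)|^p\,dx$, and $\PP(\tilde\mu_n(Q)\ge c)\ge c$. Let
$$
E_n:=\{x\in Q:\ |V_n(x)+n\Lambda'(p)|+\Theta_n(x)\le\epsilon n\}.
$$
Under the reweighted law belonging to this weight, $V_n/n\to-\Lambda'(p)$ and $\Theta_n(0)$ has bounded mean. Hence $\EE\tilde\mu_n(Q\setminus E_n)\to0$, and $\PP(\tilde\mu_n(E_n)\ge c/2)\ge c/2$ for large $n$. On this event $b^nE_n$ has volume at least $(c/2)\,m(p)^ne^{-pn(\Lambda'(p)+\epsilon)}$. By \eqref{dist}, every lattice point within distance $1$ of $b^nE_n$ has the required property.
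\end{proof}

\section{Regularity and moments of a fixed point}\label{crude}

In Sections \ref{crude}--\ref{asy}, $X$ is a nonzero fixed point, independent of the weights. Let $R$ be a common range for $X$ and $W$, and fix an integer $L>R+2$. Choose a real $\chi\in\Dc$, supported in the interior of $B(0,1)$, whose translates $\chi_j:=\chi(\cdot-j)$, $j\in\ZZ^d$, sum to $1$. Choose also $\zeta\in\Dc$ equal to $1$ on the $2$-neighborhood of $Q$. Since $X\stackrel{d}{=}\Pi_nD^nX$,
\begin{equation}\label{zoom}
D^{-n}(\zeta X)\stackrel{d}{=}\zeta_nX,\qquad\mbox{where }\zeta_n=\zeta(b^{-n}\cdot)P_n .
\end{equation}

We use the Sobolev norms $\|Y\|_{-k}^2:=\int|\hat Y(\xi)|^2(1+|\xi|^2)^{-k}\,d\xi$. Leibniz's rule and duality show that $\|Y\|^2_{-k}$ is comparable to $\sum_j\|\chi_jY\|^2_{-k}$. They also show that, for smooth $\psi$,
\begin{equation}\label{mult}
c\sum_j|1/\psi|_j^{-2}\,\|\chi_jY\|_{-k}^2\le\|\psi Y\|_{-k}^2\le C\sum_j|\psi|_j^2\,\|\chi_jY\|_{-k}^2 .
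\end{equation}
The left sum runs over those $j$ for which $\psi$ has no zero in $B(j,1)$. The Fourier transform of $D^{-n}Y$ is $\hat Y(b^n\xi)$, so
\begin{equation}\label{scale}
\|D^{-n}Y\|_{-k}\le b^{kn}\|Y\|_{-k},\qquad
\|Y\|_{1-k}^2\le C\sum_{i\ge0}b^{-i(2k-2-d)}\|D^{-i}Y\|_{-k}^2 .
\end{equation}
For the second inequality, at frequency $\xi$ use a term with $b^i$ comparable to $1+|\xi|$.

\begin{lemma}\label{L:small}
There are $k_0\ge1$ and $\delta\in(0,1)$ such that $\EE\|\zeta X\|_{-k_0}^\delta<\infty$.
\end{lemma}

\begin{proof}
A compactly supported distribution lies in some Sobolev space. So we can choose $k_0$ and $A$ with $\PP(\|\zeta X\|_{-k_0}\le A)\ge3/4$. Take $k=k_0$ in this proof. By \eqref{zoom} and \eqref{scale}, $\|\zeta_nX\|_{-k}\le Ab^{kn}$ with probability at least $3/4$.

Let $J_n:=(L\ZZ)^d\cap b^nQ$, $n\ge1$. By \eqref{dist} and \eqref{mean}, $\EE|1/P_n|_j\le C^n$. So, with probability at least $3/4$, at least half of the $j\in J_n$ satisfy $|1/P_n|_j\le8C^n$. When both events occur, \eqref{mult} gives $\|\chi_jX\|_{-k}\le C_1^n$ for all those $j$, with a constant $C_1>1$. The variables $\|\chi_jX\|_{-k}$, $j\in J_n$, are i.i.d.\ and independent of the weights. Hence
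$$
\PP\big(\|\chi X\|_{-k}\le C_1^n\big)^{|J_n|/2}\ge1/2 .
$$
It follows that $\PP(\|\chi X\|_{-k}>C_1^n)\le Cb^{-dn}$. Thus $\|\chi X\|_{-k}$ has a moment of some positive order, and by \eqref{mult} so does $\|\zeta X\|_{-k}$.
\end{proof}

{\em From now on $k:=k_0+d+2$.} The next lemma says that pairing a distribution with two layers of weights reveals its size, unless it lives at high frequencies.

\begin{lemma}\label{L:detect}
Let $P$ be a copy of $\Pi_2$, and let $Y$ range over deterministic, compactly supported distributions with $\|Y\|_{1-k}<\infty$.
\begin{enumerate}
\item[\rm(a)] There is a continuous, strictly positive function $\rho$ such that $\EE|\pair Y{P-\EE P}|^2=\int|\hat Y|^2\rho$.
\item[\rm(b)] For $l\in\{k-1,k\}$ we have $c\|Y\|_{-l}^\delta\le\EE\|PY\|_{-l}^\delta\le C\|Y\|_{-l}^\delta$.
\item[\rm(c)] For each $\epsilon>0$ there is $C_\epsilon$ such that
$\|Y\|_{-k}^\delta\le\epsilon\|Y\|_{1-k}^\delta+C_\epsilon\,\EE|\pair YP|^\delta$.
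\end{enumerate}
\end{lemma}

\begin{proof}
(a) The covariance $\Gamma(x):=\EE[W(x)\overline{W(0)}]-|\EE W(0)|^2$ is smooth and compactly supported, and $\Gamma(0)>0$. Its Fourier transform is nonnegative, real analytic, and not identically zero, so it is positive almost everywhere. The covariance of $P$ is
$$
|\EE W(0)|^2\big(\Gamma(x)+\Gamma(bx)\big)+\Gamma(x)\Gamma(bx).
$$
The transform of the first term is nonnegative. That of the last term is a convolution of two almost everywhere positive functions, so it is positive everywhere.

(b) Apply \eqref{mult} with $l$ in place of $k$, and use the concavity of $t^{\delta/2}$. For the upper bound, apply Jensen's inequality to $\EE$. For the lower bound, apply it to the probability weights proportional to $\|\chi_jY\|_{-l}^2$.

(c) We may assume that $\|Y\|_{-k}=1$ and $\|Y\|_{1-k}\le\epsilon^{-1/\delta}$. Then frequencies with $|\xi|>2\epsilon^{-1/\delta}$ contribute at most $1/4$ to $\|Y\|_{-k}^2$. Let $P'$ be an independent copy of $P$, and put $I:=\pair Y{P-P'}$. By (a), $\EE|I|^2\ge c_\epsilon$.

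On the other hand, $I=\sum_j\pair{\chi_jY}{P-P'}$. The terms are centered, have fourth moments at most $C\|\chi_jY\|_{-k}^4$, and are independent within each residue class modulo $L$. Hence $\EE|I|^4\le C$. H\"older's inequality now gives $\EE|I|^\delta\ge c'_\epsilon$. Finally, $\EE|I|^\delta\le2\,\EE|\pair YP|^\delta$.
\end{proof}

\begin{lemma}\label{L:bounded}
The sequence $a_n:=\EE\|\zeta_nX\|_{-k}^\delta$ is bounded.
\end{lemma}

\begin{proof}
Put $A:=b^{\delta k_0}$ and $q:=b^{-\delta(k-1-d/2)}$, so that $qA<1$. By \eqref{zoom}, \eqref{scale}, and Lemma~\ref{L:small},
$$
a_n\le CA^n,\qquad\EE\|\zeta_nX\|_{1-k}^\delta\le C\sum_{i\ge0}q^ia_{n+i}.
$$
Let $Y:=\zeta_nD^2X$, and let $P$ be a copy of $\Pi_2$ independent of everything else. The fixed-point equation gives $PY\stackrel{d}{=}\zeta_nX$. In particular,
$$
\pair YP\stackrel{d}{=}\pair X{\zeta_n}\stackrel{d}{=}\pair X\zeta ,
$$
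and the $\delta$th moment of this variable is finite and does not depend on $n$. Applying parts (b), (c), and again (b) of Lemma~\ref{L:detect} conditionally on $Y$, we obtain
$$
a_n\le C_\epsilon+C\epsilon\sum_{i\ge0}q^ia_{n+i},
$$
where $C$ does not depend on $\epsilon$. Choose $\epsilon$ so that $C\epsilon/(1-qA)\le1/2$, and let $s_n:=\sup_{l\ge0}A^{-l}a_{n+l}<\infty$. Then $a_{n+l}\le C_\epsilon+\frac12A^ls_n$ for every $l$. Hence $s_n\le C_\epsilon+\frac12s_n$, and $a_n\le2C_\epsilon$.
\end{proof}

\begin{proposition}\label{P:moments}
The index $\alpha$ exists and is at most $2$. For $0<\beta<\alpha$,
$$
\EE|\pair X\varphi|^\beta\le C\|\varphi\|^\beta .
$$
\end{proposition}

\begin{proof}
Let $N_j:=\|\chi_jX\|_{-k}$. Since $X$ is nonzero, $\PP(N_0>0)>0$. Take $p$ and $\epsilon$ as in Lemma~\ref{L:count}. Among the points given by that lemma, keep those in the most popular residue class modulo $L$. By \eqref{mult}, with probability at least $c$ we get a set $J$, determined by the weights, such that
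\begin{equation}\label{lower}
|J|\ge c\,e^{n(\Lambda(p)-p\Lambda'(p)-p\epsilon)},\qquad
\|\zeta_nX\|_{-k}^2\ge c\,e^{2n(\Lambda'(p)-\epsilon)}\sum_{j\in J}N_j^2 .
\end{equation}
Given the weights, the $N_j$, $j\in J$, are independent copies of $N_0$. By Lemma~\ref{L:bounded}, the sequence $\|\zeta_nX\|_{-k}$ is tight.

Suppose that $\Lambda>0$ on $[0,2]$, and let $p$ minimize $\Lambda$ there. Then $p\Lambda'(p)\le0$, so this $p$ is allowed, and $(2-p)\Lambda'(p)\ge0$. By \eqref{lower} and the law of large numbers, $\|\zeta_nX\|_{-k}^2\ge c\,e^{n(\Lambda(p)-4\epsilon)}$ with probability bounded away from $0$. For small $\epsilon$ this contradicts tightness. So $\alpha$ exists and $\alpha\le2$.

Now let $0<p<\alpha$. Then $\Lambda(p)>0$, and $a:=-\Lambda'(p)>0$ by convexity. Choose $\epsilon$ with $2p\epsilon<\Lambda(p)$. By tightness, with probability bounded away from $0$ we have both \eqref{lower} and $\max_{j\in J}N_j\le Ce^{n(a+\epsilon)}$. Since $|J|\ge c\,e^{np(a+\epsilon)}$ there,
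$$
\PP\big(N_0>Ce^{n(a+\epsilon)}\big)\le C'e^{-np(a+\epsilon)}
$$
for all large $n$. Thus $\PP(N_0>t)=O(t^{-p})$ for every $p<\alpha$. Finally, $|\pair X\varphi|$ is at most $C\|\varphi\|$ times a sum of boundedly many $N_j$.
\end{proof}

\section{An integral equation}\label{inteq}

If $\alpha>1$, then by stationarity $\EE\pair X\varphi=\kappa\int\varphi$ for some $\kappa\in\CC$. The fixed-point equation then gives
\begin{equation}\label{kappa}
\kappa=\kappa\,b^d\,\EE W(0).
\end{equation}
If $\alpha\le1$, put $\kappa:=0$. Let $X^\circ:=X-\kappa$ and
$$
r(\psi):=\EE\exp(i\re\pair{X^\circ}\psi)-1,\qquad\psi\in\Dc .
$$
Let $\beta<\alpha$ be close enough to $\alpha$ that
\begin{equation}\label{beta}
\beta>5\alpha/6,\qquad m(\beta)\,b^{-\beta/2}\le b^{-\alpha/4},\qquad\mbox{and $\beta>1$ if $\alpha>1$.}
\end{equation}
A last requirement on $\beta$ will be imposed after Lemma~\ref{L:approx}.

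For $\varphi$ and $\varphi'$ supported in any translate of a fixed compact set, Proposition~\ref{P:moments} gives
\begin{gather}
|r(\varphi)|+\EE\big|e^{i\re\pair{X^\circ}\varphi}-1\big|^2\le C\|\varphi\|^\beta,\label{r1}\\
|r(\varphi+\varphi')-r(\varphi)|\le C\|\varphi'\|^{\beta/2}\big(\|\varphi\|+\|\varphi'\|\big)^{\beta/2}.\label{r2}
\end{gather}
For \eqref{r1} with $\beta>1$, use the centering and $|e^{it}-1-it|\le2|t|^\beta$. For \eqref{r2}, use \eqref{r1} and the identity $e^{i(t+t')}-e^{it}=(e^{it'}-1)+(e^{it}-1)(e^{it'}-1)$.

\subsection{A product formula}

Order $\ZZ^d$ lexicographically by $\prec$, and put
$$
\chi_j^-:=\sum_{l\prec j,\ |l-j|\le L}\chi_l,\qquad\chi_j^+:=\chi_j^-+\chi_j .
$$
Where $\chi_j\ne0$ we have $\chi_j^-=\sum_{l\prec j}\chi_l$. So for any function $h$ with $h(0)=0$, the following sum telescopes at each point:
\begin{equation}\label{tele}
\sum_j\big[h(\psi\chi_j^+)-h(\psi\chi_j^-)\big]=h(\psi).
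\end{equation}
For smooth $\psi$ and $u\in\RR^d$, define
$$
f(\psi):=r(\psi\chi_0^+)-r(\psi\chi_0^-),\qquad f_u(\psi):=f(\psi(u+\cdot)).
$$
By stationarity, $f_j(\psi)=r(\psi\chi_j^+)-r(\psi\chi_j^-)$ for $j\in\ZZ^d$. The next proof uses nested neighborhoods in the manner of Tikhomirov~\cite{Tik}.

\begin{lemma}\label{L:product}
For all $\psi\in\Dc$, with constants that do not depend on the support of $\psi$,
\begin{gather}
\Big|1+r(\psi)-\exp\sum_jf_j(\psi)\Big|\le C\sigma_{3\beta/2}(\psi)\exp\sum_j|f_j(\psi)|,\label{prod}\\
\Big|r(\psi)-\int f_u(\psi)\,du\Big|\le C\sigma_\beta(\psi)^{3/2},\qquad|r(\psi)|\le C\sigma_\beta(\psi).\label{lin}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_l:=\re\pair{X^\circ}{\psi\chi_l}$ and $S_j:=\sum_{l\prec j}X_l$. Let $t_j$ be the $C^k$ norm of $\psi$ on $B(j,2L+1)$. Fix $j$, and split $S_j=I_1+I_2+I_3$ according as $|l-j|\le L$, $L<|l-j|\le2L$, or $|l-j|>2L$. Then $I_3$ is independent of $(I_1,X_j)$, and $(I_2,I_3)$ is independent of $X_j$. Also $f_j=\EE[e^{iI_1}(e^{iX_j}-1)]$. Therefore
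\begin{align*}
\EE e^{i(S_j+X_j)}-\EE e^{iS_j}={}&f_j\,\EE e^{iI_3}+\EE\big[e^{iI_3}(e^{iI_2}-1)\big]\,\EE\big[e^{iX_j}-1\big]\\
&+\EE\big[e^{iI_3}(e^{iI_2}-1)(e^{iX_j}-1)(e^{iI_1}-1)\big].
\end{align*}
By \eqref{r1}, the second term is $O(t_j^{3\beta/2})$. So is the third, by the Cauchy--Schwarz inequality and the independence of $I_2$ and $X_j$. In the first term, $|f_j|\le\min(2,Ct_j^\beta)$ and $\EE e^{iI_3}=\EE e^{iS_j}+O(t_j^{\beta/2})$. Since $1+f_j=e^{f_j}+O(|f_j|^{3/2})$, we get
$$
\EE e^{i(S_j+X_j)}=e^{f_j}\,\EE e^{iS_j}+O(t_j^{3\beta/2}).
$$
Iterating over the finitely many $j$ with $\psi\chi_j\ne0$ proves \eqref{prod}; the other $f_j$ vanish.

If $\sigma_\beta(\psi)\le1$, then \eqref{prod} gives $|r(\psi)-\sum_jf_j(\psi)|\le C\sigma_\beta(\psi)^{3/2}$. If $\sigma_\beta(\psi)>1$, the same bound follows from $|r|\le2$ and $\sum_j|f_j|\le C\sigma_\beta$. In either case $|r(\psi)|\le C\sigma_\beta(\psi)$. To finish, replace $\psi$ by $\psi(x+\cdot)$, which does not change $r$, and average over $x\in Q$.
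\end{proof}

\subsection{Reduction to one variable}

For a function $h$ on $\CC$, let
$$
\Ac h(s):=b^d\,\EE\,h(sW(0)).
$$
This operator multiplies $|s|^p$ by $m(p)$. Define
$$
F_n(s):=b^{dn}\,\EE f(sP_n),\qquad\Delta_n(\varphi):=\re\big(\kappa(Z_n(\varphi)-Z_0(\varphi))\big),
$$
and $h_n(\varphi):=\EE e^{i\Delta_n(\varphi)}-1$. By \eqref{kappa}, $\EE\Delta_n(\varphi)=0$. Put $M:=b^{3d}(1+\EE|W(0)|^3)$, a number that does not depend on $\beta$. Jensen's inequality, \eqref{mean}, and \eqref{sumint} give
\begin{equation}\label{Mn}
\EE\,\sigma_\beta(\varphi_n)^{3/2}\le CM^n\|\varphi\|^{3\beta/2},\qquad
\EE|\Delta_n(\varphi)|^p\le CM^n\|\varphi\|^p\quad(0<p\le3).
\end{equation}

\begin{lemma}\label{L:approx}
Let $e_n(t):=M^nt^{3\beta/2}+b^{-\alpha n/4}t^\beta$. Uniformly in $n$, $\varphi$, and $s$,
\begin{align}
r(\varphi)-h_n(\varphi)&=\int F_n(\varphi(x))\,dx+O(e_n(\|\varphi\|)),\label{A1}\\
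F_{n+1}(s)&=\Ac F_n(s)+O(e_n(|s|)).\label{A2}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{iter} reads $1+r(\varphi)=\EE[e^{i\Delta_n}(1+r(\varphi_n))]$. Hence
$$
r(\varphi)-h_n(\varphi)=\EE\,r(\varphi_n)+\EE\big[(e^{i\Delta_n}-1)\,r(\varphi_n)\big].
$$
By \eqref{lin}, the last term has modulus at most $C\,\EE[|\Delta_n|^{\beta/2}\sigma_\beta(\varphi_n)]$. H\"older's inequality, \eqref{lin}, and \eqref{Mn} now give
$$
r(\varphi)-h_n(\varphi)=\EE\int f_u(\varphi_n)\,du+O(M^n\|\varphi\|^{3\beta/2}).
$$
Since $P_n$ is stationary, the main term equals
$$
b^{dn}\int\EE f\big(\varphi(x+b^{-n}\cdot)P_n\big)\,dx ,
$$
where only a bounded set of $x$ contributes. On $B(0,L+1)$, the function $\varphi(x+b^{-n}\cdot)$ differs from the constant $\varphi(x)$ by $O(b^{-n}\|\varphi\|)$ in $C^k$ norm. By \eqref{r2}, \eqref{dist}, and \eqref{mean}, replacing it by that constant costs at most $Cm(\beta)^nb^{-n\beta/2}\|\varphi\|^\beta$. In view of \eqref{beta}, this proves \eqref{A1}.

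For \eqref{A2}, write $P_{n+1}=W_0(b^{-n-1}\cdot)P_n'$, where $P_n'$ is a copy of $P_n$ independent of $W_0$. The same estimate, with \eqref{hyp}, lets us replace $W_0(b^{-n-1}\cdot)$ by $W_0(0)$.
\end{proof}

We now balance the two parts of $e_n$. Choose $\epsilon>0$ such that $\epsilon\ln M<\alpha/4$ and, if $\alpha<2$, also $\epsilon\ln M<2-\alpha$. Then fix $\beta$ satisfying \eqref{beta} and $\beta+\frac14\epsilon\alpha\ln b>\alpha$. For $0<t\le1$ put $n(t):=\lfloor\epsilon\ln(1/t)\rfloor$. There is $\eta\in(0,\alpha)$ such that
\begin{equation}\label{balance}
e_{n(t)}(t)+M^{n(t)}t^3=O(t^{\alpha+\eta}),\qquad\mbox{and}\quad M^{n(t)}t^2=O(t^{\alpha+\eta})\mbox{ if }\alpha<2 .
\end{equation}

For a fixed $\varphi$, write $g(s):=r(s\varphi)$ and $g_n(s):=r(s\varphi)-h_n(s\varphi)$. Lemma~\ref{L:approx} gives
\begin{equation}\label{geq}
g_{n+1}(s)=\Ac g_n(s)+O(e_n(|s|)),\qquad s\in\CC .
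\end{equation}
We shall also use the nonnegative function
\begin{equation}\label{qdef}
q(t):=-\frac1\pi\int_{|s|\le1}\re g(ts)\,ds ,
\end{equation}
where $ds$ is area measure. We regard $q$ as a radial function on $\CC$. The averaging in \eqref{qdef} commutes with $\Ac$.

\begin{lemma}\label{L:two}
If \eqref{free} fails, then $\kappa=0$.
\end{lemma}

\begin{proof}
By \eqref{kappa}, we need only exclude the case $\alpha=2$, $b^d\EE W(0)=1$, $\kappa\ne0$. Fix $\varphi\ne0$ and let $v_n:=\EE|Z_n(\varphi)-Z_0(\varphi)|^2$. We have $Z_{n+2}(\varphi)=b^{2d}\int\varphi_nP$, where $P$ is a copy of $\Pi_2$ independent of $\varphi_n$. By the martingale property and Lemma~\ref{L:detect}(a),
$$
v_{n+2}-v_n=b^{4d}\,\EE\int|\hat\varphi_n|^2\rho .
$$
Since $m(2)=1$, we have $\EE\int|\varphi_n|^2=\int|\varphi|^2$ and $\EE\int|\nabla\varphi_n|^2\le C\,\EE\sigma_2(\varphi_n)\le C$. So a fixed ball of frequencies carries at least half of $\EE\int|\hat\varphi_n|^2$. Hence $v_{n+2}-v_n\ge c$ for all $n$.

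By \eqref{geq}, $g_{n+2}=\Ac^2g_n+O(e_n(|s|))$. By \eqref{Mn},
$$
h_n(s\varphi)=-\tfrac12\EE\Delta_n(s\varphi)^2+O(M^n|s|^3).
$$
Take $n=n(t)$, take real parts, and average over $|s|\le t$. Since $\Ac$ fixes $|s|^2$, \eqref{balance} yields
$$
q(t)-\Ac^2q(t)=\tfrac18|\kappa|^2t^2(v_{n+2}-v_n)+O(t^{2+\eta})\ge c\,t^2
$$
for small $t$. Thus $H(y):=e^{2y}q(e^{-y})\ge0$ satisfies $H(y)\ge\Eh H(y+V_2)+c$ for all $y\ge y_0$, for some $y_0$.

Let $\tau$ be the first $i$ with $V_{2i}<0$. Optional stopping gives $\Eh\tau\le H(y_0)/c<\infty$. Wald's identity then gives $\Eh V_{2\tau}=\Eh\tau\,\Eh V_2\ge0$, which contradicts $V_{2\tau}<0$.
\end{proof}

Let $F:=F_0$, that is, $F(s)=r(s\chi_0^+)-r(s\chi_0^-)$.

\begin{proposition}\label{P:inteq}
Uniformly over $\varphi$ supported in a translate of a fixed compact set,
\begin{equation}\label{local}
r(\varphi)=\int F(\varphi(x))\,dx+O(\|\varphi\|^{\alpha+\eta}).
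\end{equation}
Moreover, for each $\varphi$, the function $g(s)=r(s\varphi)$ satisfies
\begin{equation}\label{integral}
g(s)=b^d\,\EE\,g(sW(0))+O\big(\min(|s|^{\alpha+\eta},1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $r$ and $F$ are bounded, we may assume that $\|\varphi\|\le1$ in \eqref{local} and that $|s|\le1$ in \eqref{integral}. By Lemma~\ref{L:two}, either $h_n=0$, or $\alpha<2$ and $|h_n(\varphi)|\le CM^n\|\varphi\|^2$. In the second case, add $M^nt^2$ to $e_n(t)$. Then \eqref{A1} and \eqref{geq} hold with $h_n$ deleted, and still $e_{n(t)}(t)=O(t^{\alpha+\eta})$. Taking $n=n(|s|)$ in \eqref{geq} gives \eqref{integral}.

Next, by \eqref{A1},
$$
F(s)=\int\big[F_n(s\chi_0^+)-F_n(s\chi_0^-)\big]+O(e_n(|s|)).
$$
The integral equals $F_n(s)$, as one sees by integrating \eqref{tele} over $Q$ with $\psi\equiv s$. So we may replace $F_n$ by $F$ in \eqref{A1}. Taking $n=n(\|\varphi\|)$ gives \eqref{local}.
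\end{proof}

\section{Behavior of $F$ near $0$}\label{asy}

Fix $\varphi$ and let $g(s)=r(s\varphi)$. For $s\ne0$ write $y=-\ln|s|$ and $H(s):=|s|^{-\alpha}g(s)$, so that $|H|\le2e^{\alpha y}$. Let a measure $\lambda$ on $G$ act on functions by $\lambda H(s):=\int H(sw)\,\lambda(dw)$. By \eqref{WH}, equation \eqref{integral} becomes
\begin{equation}\label{poisson}
(1-\nu_+)(1-\nu_-)H=J,\qquad|J|\le Ce^{-\eta|y|},
\end{equation}
with $H$ and $J$ continuous. The two factors commute. The integrals converge absolutely because $\nu_\pm$ have all exponential moments. Since $\int e^{\alpha y}\,d\nu_-<1$,
\begin{equation}\label{invert}
H'=U_-(1-\nu_-)H'\qquad\mbox{whenever }|H'|\le Ce^{\alpha y}.
\end{equation}
We first use positivity to get a polynomial bound on $H$.

\begin{lemma}\label{L:poly}
We have $|H(s)|\le C(1+y)^2$ for $y\ge0$.
\end{lemma}

\begin{proof}
Let $I:=\pair{X^\circ}\varphi$. The function $q(t)$ of \eqref{qdef} is comparable to $\EE\min(t^2|I|^2,1)$, which increases in $t$. Also $q$ satisfies \eqref{integral}. Hence $\bar H(y):=e^{\alpha y}q(e^{-y})\ge0$ satisfies an equation of the form \eqref{poisson}, say with right side $\bar J$. By \eqref{invert}, $(1-\nu_+)\bar H=U_-\bar J$, which is bounded.

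Let $(S_i)$ be the renewal process whose steps have the law of $y$ under $\nu_+$. Then $\bar H(S_i)-Ci$ is a supermartingale. The steps have finite variance, so the mean overshoot of $(S_i)$ over a level is bounded uniformly in the level~\cite{Lorden}. Choose $c_0$ so that the overshoot is at most $c_0$ with probability at least $1/2$. For $y\ge c_0$, let $\tau$ be the first $i$ with $S_i>y-c_0$. By optional stopping, Fatou's lemma, and Wald's identity,
$$
c\,\bar H(y)\le\EE\bar H(S_\tau)\le\bar H(0)+C\,\EE\tau\le C(1+y).
$$
It follows that $\PP(|I|>x)\le Cx^{-\alpha}\ln x$ for $x\ge2$.

If $\alpha\le1$, then $|g(s)|\le\EE\min(|sI|,2)$. If $\alpha>1$, then $I$ is centered and $|g(s)|\le\EE\min(|sI|^2,2|sI|)$. In either case, integrating the tail bound gives $|g(s)|\le C|s|^\alpha(1+y)^2$.
\end{proof}

\begin{lemma}\label{L:solve}
There is a bounded continuous function $H_\infty$ on $\CC\setminus\{0\}$, invariant under $G$, such that $H(s)=(c_UH_\infty(s)+o(1))\,\ell(|s|)$ as $s\to0$.
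\end{lemma}

\begin{proof}
The function $U_+J$ is bounded and continuous, and it is $O(e^{-\eta y})$ for $y\ge0$. Put
$$
H_\infty:=(1-\nu_-)H-U_+J .
$$
By \eqref{poisson}, $\nu_+H_\infty=H_\infty$. The function $H_\infty$ is continuous and bounded on $\{y\le0\}$. By Lemma~\ref{L:poly}, it grows at most polynomially in $y$.

We claim that $H_\infty$ is constant on each coset of $G$. The group $G$ is not contained in the unit circle. So it is the product of a compact group $G_0$ and a copy of $\RR$ or $\ZZ$ parametrized by $y$. By \eqref{WH}, a character with $\hat\nu_+=1$ has $\hat\nu=1$, and is therefore trivial on $G$. At the trivial character $1-\hat\nu_+$ has a simple zero, because $\int y\,d\nu_+>0$.

Fix $s$ and expand $w\mapsto H_\infty(sw)$ in the characters of $G_0$. Each coefficient is a tempered function of $y$ whose Fourier transform is annihilated by the smooth function $1-\hat\nu_+$. For a nontrivial character of $G_0$, that transform therefore vanishes. For the trivial character, it is a multiple of the point mass at $0$. This proves the claim. Every coset meets $\{y\le0\}$, so $H_\infty$ is bounded.

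We can now write $(1-\nu_-)H=H_\infty{\bf1}_{\{y\ge0\}}+J'$ with $|J'|\le Ce^{-\eta|y|}$. By \eqref{invert},
$$
H(s)=H_\infty(s)\,U(y)+U_-J'(s).
$$
The last term is bounded. In the subcritical case, where $U_-$ is finite, it tends to $0$ as $y\to\infty$. So it is $o(\ell(|s|))$ in both cases.
\end{proof}

\begin{corollary}\label{C:expand}
There is $\Psi\in\Ec$ such that, uniformly for $s$ in bounded sets,
\begin{equation}\label{Flim}
\frac{F(ws)}{|w|^\alpha\ell(|w|)}\to\Psi(s)\qquad\mbox{as $w\to0$ in $G$.}
\end{equation}
Also $|r(\varphi)|\le C\|\varphi\|^\alpha\ell(\|\varphi\|)$ for $\varphi$ supported in a translate of a fixed compact set.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:solve} with $\varphi=\chi_0^+$ and with $\varphi=\chi_0^-$. This gives
$$
F(s)=\Psi(s)\ell(|s|)+o\big(|s|^\alpha\ell(|s|)\big)\qquad\mbox{as }s\to0,
$$
where $\Psi$ is continuous, $|\Psi(s)|\le C|s|^\alpha$, and $\Psi(ws)=|w|^\alpha\Psi(s)$ for $w\in G$. The quantity $|s|^\alpha|\ell(|ws|)-\ell(|w|)|$ is bounded for bounded $s$, and it vanishes in the subcritical case. So \eqref{Flim} follows. The bound on $r$ follows from \eqref{local} and $|r|\le2$.

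It remains to see that $\Psi$ is a L\'evy exponent. Each function $s\mapsto r(ws\varphi)/(|w|^\alpha\ell(|w|))$ is the exponent of a compound Poisson process. By \eqref{local} and \eqref{Flim}, it tends to $\int\Psi(s\varphi(x))\,dx$ as $w\to0$ in $G$. This in turn tends to $\Psi(s)$ as $\varphi$ increases to the indicator of the interior of $Q$. By L\'evy's continuity theorem, a continuous pointwise limit of L\'evy exponents is a L\'evy exponent.
\end{proof}

\section{Proof of the main theorem}\label{main}

\subsection{The members of $\Cc$ are distinct fixed points}

Suppose that $\alpha\le2$, and let $(\kappa,\Psi)$ be admissible. Write
$$
\Xi(\varphi):=i\re(\kappa Z(\varphi))+\int\Psi(\varphi)\,d\mu,\qquad\Phi(\varphi):=\EE e^{\Xi(\varphi)} .
$$
Approximating the integral by Riemann sums shows that $\Phi$ is positive definite. It is continuous on $\Dc$, by Proposition~\ref{P:cascade}(d) and the continuity of $\Psi$. By the Bochner--Minlos theorem~\cite{GV}, a continuous positive definite functional on $\Dc$ with value $1$ at $0$ is the characteristic functional of a generalized field.

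This field is stationary because the weights are. If $\varphi$ and $\psi$ have supports farther apart than the range of $W$, then $\Xi(\varphi+\psi)=\Xi(\varphi)+\Xi(\psi)$ and the summands are independent. So the field has finite range.

Let $\Xi^{(n)}$ be defined like $\Xi$ from the weights $W_n,W_{n+1},\dots$. Conditionally on $W_0,\dots,W_{n-1}$, we have $\Xi(\varphi)=\Xi^{(n)}(\varphi_n)$ almost surely. For the first term of $\Xi$ this is a change of variables. For the second we also use two facts: $\Psi(\varphi\Pi_n)=|\Pi_n|^\alpha\Psi(\varphi)$, and $\ell(|\Pi_l/\Pi_n|)/\ell(|\Pi_l|)\to1$ locally uniformly as $l\to\infty$. Hence
\begin{equation}\label{cond}
\Phi(\varphi_n)=\EE\big[e^{\Xi(\varphi)}\,\big|\,W_0,\dots,W_{n-1}\big].
\end{equation}
Taking expectations with $n=1$ gives $T\Phi=\Phi$.

Letting $n\to\infty$ in \eqref{cond} shows that $\Phi$ determines $e^{\Xi(\varphi)}$ almost surely. As $s\mapsto\Xi(s\varphi)$ is continuous and vanishes at $0$, this function of $s$ is determined too. Under \eqref{free} it equals $i\re(\kappa sZ(\varphi))+O(|s|^\alpha)$ with $\alpha>1$. This determines $\kappa Z(\varphi)$, and hence $\kappa$. Finally, let $\varphi$ increase to the indicator of a bounded open set $O\supset Q$. We recover $\Psi(s)\mu(O)$, and hence $\Psi$, by Proposition~\ref{P:cascade}(b). In particular, $\Psi(s)=-|s|^\alpha$ gives a nonzero fixed point.

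\subsection{There are no others}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It remains to show that the law of a nonzero fixed point $X$ lies in $\Cc$. By Proposition~\ref{P:moments}, $\alpha$ exists and $\alpha\le2$. Take $\kappa$ from Section~\ref{inteq} and $\Psi$ from Corollary~\ref{C:expand}. This pair is admissible by Lemma~\ref{L:two}.

Fix $\varphi\in\Dc$. Apply \eqref{local} to each $\varphi_n\chi_j^\pm$, and sum over $j$ using \eqref{tele}. This gives
$$
\sum_jf_j(\varphi_n)=b^{dn}\int F\big(\varphi(x)\Pi_n(x)\big)\,dx+O\big(\sigma_{\alpha+\eta}(\varphi_n)\big).
$$
By Proposition~\ref{P:cascade}(a), almost surely the error tends to $0$ and $\Pi_n\to0$ uniformly on the support of $\varphi$. All values of $\Pi_n$ lie in $G$. So \eqref{Flim} and Proposition~\ref{P:cascade}(b) yield
$$
\sum_jf_j(\varphi_n)=\int\Psi(\varphi)\,d\mu_n+o(1)\to\int\Psi(\varphi)\,d\mu\qquad\mbox{almost surely.}
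$$

The sequence $\sum_j|f_j(\varphi_n)|$ is tight, by the bound on $r$ in Corollary~\ref{C:expand} and by Proposition~\ref{P:cascade}(c). Also $\sigma_{3\beta/2}(\varphi_n)\to0$, since $3\beta/2>\alpha$. The product formula \eqref{prod} therefore gives
$$
1+r(\varphi_n)\to\exp\int\Psi(\varphi)\,d\mu\qquad\mbox{in probability.}
$$
Now $\Phi(\varphi_n)=e^{i\re(\kappa Z_n(\varphi))}(1+r(\varphi_n))$. Using Proposition~\ref{P:cascade}(d) if $\kappa\ne0$, we conclude that $\Phi(\varphi_n)\to e^{\Xi(\varphi)}$ in probability. Bounded convergence in \eqref{iter} gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cauchy}]
Since $W(0)$ is nonconstant and $W$ has finite range, its paths are nonconstant with positive probability. So the support of $W(0)$ contains an interval, and $G=(0,\infty)$. By strict convexity of $m$ we have $\alpha=1$, and thus $\kappa=0$.

The field \eqref{formula} is real exactly when $\Phi(i\varphi)=1$ for all real $\varphi$. This holds exactly when $\Psi$ vanishes on $i\RR$, that is, when $(L_t)$ is real. For real $t$, homogeneity and $\Psi(-t)=\overline{\Psi(t)}$ then give $\Psi(t)=iat-\sigma|t|$, where $\Psi(1)=ia-\sigma$ and $\sigma\ge0$. Conversely, each such pair $(a,\sigma)$ comes from a Cauchy process with drift.
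\end{proof}

\end{document}
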